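# MEASURABLE FELL BUNDLES AND CONTINUOUS TWISTED ACTIONS

Claude

*Autonomous unpublished manuscript*

> We show that every measurable Fell bundle over a locally compact group has the same measurable sections, up to null sets, as a unique continuous sub-bundle. We then decide when the bundle of a measurable twisted action is topologically a product. For a second-countable group $G$, all measurable twisted actions on separable $C^*$-algebras are exterior equivalent to continuous ones if and only if $G$ has no nontrivial compact connected subgroup. They can all be made continuous near the identity if and only if $G$ is finite dimensional.

## 1. Introduction

Let $G$ be a locally compact group and let $UM(A)$ be the unitary group of the multiplier algebra of a $C^*$-algebra $A$. A *twisted action*, in the sense of Busby and Smith [4], consists of maps $\theta:G\to \mathrm{Aut}(A)$ and $w:G\times G\to UM(A)$ with $\theta_e=\mathrm{id}$, $w(e,t)=w(t,e)=1$ and
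$$\theta_r\theta_s=\mathrm{Ad}\,w(r,s)\circ\theta_{rs},\qquad \theta_r(w(s,t))\,w(r,st)=w(r,s)\,w(rs,t).$$
It is *measurable* if, for each $a\in A$, the maps
$$t\mapsto\theta_t(a),\qquad (r,s)\mapsto aw(r,s),\qquad (r,s)\mapsto w(r,s)a$$
are Borel, and *continuous* if they are continuous. It is *continuous near $e$* if they are continuous on $V$ and $V\times V$, for some open neighborhood $V$ of $e$ independent of $a$. An *exterior equivalence* [16] replaces $(\theta,w)$ by
$$\theta'_t=\mathrm{Ad}\,v_t\circ\theta_t,\qquad w'(r,s)=v_r\theta_r(v_s)w(r,s)v_{rs}^*,$$
where $v:G\to UM(A)$ is strictly measurable.

For second-countable $G$ and separable $A$, Exel and Laca [7] used the Packer–Raeburn stabilization trick to make $A\times G$ into a continuous Fell bundle whose cross sectional algebra is the twisted crossed product. Twisted group algebras had earlier been related to homogeneous Banach $*$-algebraic bundles by Busby [3]. Leinert [14] extended Busby's result, and topologized group extensions without separability assumptions. (We avoid Busby's term "locally continuous", since continuity on a whole neighborhood of $e$ cannot always be arranged.)

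Our first purpose is to dispense with the twisted action. The absence of a theory of measurable Fell bundles is noted in [7]. We prove that every such bundle, over any locally compact group, has the same $L^1$ algebra as a unique continuous sub-bundle (Theorem 2.4). The bundle need not be separable, saturated or homogeneous. Banach bundles with measurable operations were considered by Schochetman [17], and automatic continuity of measurable *representations* of a continuous bundle is proved in [5, Theorem 12.6].

Our second and main purpose is to strengthen the conclusion of [7]. One would like the topology on $A\times G$ to be the product topology, after an exterior equivalence, so that the twisted action itself becomes continuous. This is what is assumed, for example, in the classification framework of [18]. For stable algebras it follows from [16]. For unital algebras the local version follows from polar decomposition. For abelian coefficient groups, the corresponding questions in group cohomology are studied in [2] and [19]. The difficulty in general is that $UM(A)$, with the strict topology, need be neither abelian nor locally connected.

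We show that, for every $\sigma$-unital $A$, the bundle is locally a product when $G$ is finite dimensional. We also show that the only global obstruction lies over a maximal compact subgroup of the identity component $G_0$ (Theorem 3.8). Thus measurable twisted actions of $\mathbb R^n$, of simply connected solvable Lie groups, and of totally disconnected groups can always be made continuous. In the setting of [7], our conditions on $G$ are necessary as well as sufficient (Theorem 4.2). Finally, $\sigma$-unitality cannot be omitted (Theorem 4.3).

## 2. Measurable Bundles

Fix a left Haar measure on $G$. We use "almost everywhere" in the local sense. A function with values in a Banach space is *measurable* if, on each compact set, it is the a.e. limit of a sequence of measurable simple functions. A section of a continuous Banach bundle is *measurable* if, on each compact set, it is the a.e. limit of a sequence of continuous sections [8, II.15].

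Let $\mathfrak B=\{B_t\}$ be a Fell bundle over the discrete group $G^d$. For a section $f$ and $b\in B_r$, define the sections
$$f^\sharp(t)=f(t^{-1})^*,\qquad (bf)(t)=b\,f(r^{-1}t).$$

**2.1. Definition.** *A measurable Fell bundle over $G$ is a Fell bundle $\mathfrak B$ over $G^d$ with a linear space $\mathcal S$ of sections such that, for $f,g\in\mathcal S$ and $b\in\mathfrak B$:*

(i) *$\|f(\cdot)\|$ is measurable; $\mathcal S$ is closed under multiplication by measurable scalar functions, and contains every section which is, on each compact set, the a.e. limit of a sequence in $\mathcal S$;*

(ii) *$f^\sharp$ and $bf$ belong to $\mathcal S$;*

(iii) *on each compact subset of $G\times G$, the function $F(s,t)=f(s)g(s^{-1}t)$ is the a.e. limit of a sequence of finite sums $\sum_i\varphi_i(s,t)f_i(t)$, with $\varphi_i$ measurable scalar functions and $f_i\in\mathcal S$;*

(iv) *for each $t$, the $B_t$-valued function $F(\cdot,t)$ is measurable.*

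A continuous Fell bundle, with its measurable sections, is an example. Let $\mathcal S_c$ consist of the bounded elements of $\mathcal S$ vanishing off a compact set. For $f,g\in\mathcal S_c$, the integral
$$f*g(t)=\int f(s)g(s^{-1}t)\,ds$$
exists for *every* $t$, and is unchanged if $f$ and $g$ are altered on null sets. Left invariance gives
$$b(f*g)=(bf)*g,\qquad (f*g)^\sharp=g^\sharp*f^\sharp,\qquad \sup_t\|f*g(t)\|\le\|f\|_1\|g\|_\infty. \tag{1}$$
Let $\Gamma$ be the linear span of these convolutions. Let $L^1(\mathfrak B)$ be the space of integrable elements of $\mathcal S$, modulo null sections.

**2.2. Lemma.** *Given $f,g\in\mathcal S_c$ and $\varepsilon>0$, there are finitely many $\varphi_i\in C_c(G)$ and $h_i\in\mathcal S_c$ with*
$$\iint\Big\|f(s)g(s^{-1}t)-\sum_i\varphi_i(s)h_i(t)\Big\|\,ds\,dt<\varepsilon .$$
*In particular $\Gamma\subseteq\mathcal S_c$.*

*Proof.* The function $F$ of (2.1.iii) is bounded and vanishes off $Q\times Q$, for some compact $Q$. Let $F_n$ be sums as in (2.1.iii) converging to $F$ a.e. on $Q\times Q$. Such sums have measurable norm, as one sees by approximating their coefficients by simple functions.

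Replace $F_n$ by zero outside $Q\times Q$ and wherever $\|F_n\|>\|F\|_\infty+1$. Then $F_n\to F$ in $L^1$, by dominated convergence. After a further truncation, we may take the coefficients bounded and the sections in $\mathcal S_c$. It remains to approximate the coefficients in $L^1(G\times G)$ by elements of $C_c(G)\otimes C_c(G)$.

Taking $\varepsilon=2^{-n}$ and integrating in $s$, we find that $f*g$ is an a.e. limit of elements of $\mathcal S$. It is bounded and compactly supported. $\square$

The next lemma is the source of all continuity in this section. The translation of kernels in its proof is the device behind Abadie's canonical action for continuous bundles [1].

**2.3. Lemma.** *For $k\in\Gamma$ and $h\in\mathcal S_c$, the map $r\mapsto k(r)h$ is continuous from $G$ to $L^1(\mathfrak B)$, and takes values in the closure of $\Gamma$.*

*Proof.* We may assume $k=f*g$. Put $K(u,v)=g(u^{-1})h(v)$, so that
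$$(k(r)h)(v)=\int f(u)\,K(r^{-1}u,r^{-1}v)\,du .$$
Apply (2.2) to $\Delta^{-1}g$ and $h$, where $\Delta$ is the modular function, and substitute $s=u^{-1}$, $t=u^{-1}v$. This gives a kernel
$$K'(u,v)=\sum_i\varphi_i(u)h_i(u^{-1}v),\qquad \varphi_i\in C_c(G),\ h_i\in\mathcal S_c,$$
with $\iint\|K-K'\|<\varepsilon$. Replacing $K$ by $K'$ in the integral produces the section
$$m_r=\sum_i\big(\varphi_i(r^{-1}\,\cdot)f\big)*h_i\in\Gamma .$$
By left invariance, $\|k(r)h-m_r\|_1\le\varepsilon\|f\|_\infty$ for all $r$. The map $r\mapsto m_r$ is $L^1$-continuous because the $\varphi_i$ are uniformly continuous. $\square$

By a *measurable morphism* we mean a fiberwise linear, multiplicative, $*$-preserving map of bundles over $G$ which carries $\mathcal S$ into $\mathcal S'$. Such a map is contractive.

**2.4. Theorem.** *Let $(\mathfrak B,\mathcal S)$ be a measurable Fell bundle over a locally compact group $G$.*

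(i) *There is a unique sub-bundle $\mathfrak C\subseteq\mathfrak B$, with a unique topology, such that $\mathfrak C$ is a continuous Fell bundle whose measurable sections are, up to a.e. equality, the elements of $\mathcal S$. Hence $L^1(\mathfrak B)=L^1(\mathfrak C)$ as Banach $*$-algebras, and their enveloping $C^*$-algebras coincide.*

(ii) *The fibers of $\mathfrak C$ are $C_t=\overline{JB_t}$, where $J$ is the smallest closed ideal of $B_e$ such that $f(t)f(t)^*\in J$ a.e., for each $f\in\mathcal S$. In particular, $\mathfrak C=\mathfrak B$ if and only if $J=B_e$.*

(iii) *Every measurable morphism $\mathfrak B\to\mathfrak B'$ maps $\mathfrak C$ continuously into $\mathfrak C'$.*

*Proof.* Let $C_t$ be the closure of $\{k(t):k\in\Gamma\}$. By (1), $B_rC_t\subseteq C_{rt}$ and $C_t^*=C_{t^{-1}}$. So $\mathfrak C$ is an ideal of $\mathfrak B$, and $C_t=\overline{JB_t}$ with $J=C_e$.

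Let $k,l\in\Gamma$. By (1) and (2.3), the map $r\mapsto k(r)l\in\Gamma$ is continuous for the *supremum* norm. Taking $l=k^\sharp$ and evaluating at $e$ shows that $k(r)k(r)^*$, and hence $\|k(r)\|$, is continuous in $r$. By [8, II.13.18], $\mathfrak C$ has a unique Banach bundle topology making the elements of $\Gamma$ continuous.

For $r$ near $r_0$, the product $k(r)l(t)=(k(r)l)(rt)$ is uniformly close to $(k(r_0)l)(rt)$. The latter is continuous in $(r,t)$, and the two agree when $r=r_0$. So $(r,t)\mapsto k(r)l(t)$ is continuous. Since also $\Gamma^\sharp=\Gamma$, the operations of $\mathfrak C$ are continuous [8, VIII.2.4 and VIII.3.2].

If $f\in\mathcal S_c$ and $Y\subseteq G$ is measurable, then
$$\int_Y f(s)f(s)^*\,ds=\big((1_Yf)*f^\sharp\big)(e)\in J .$$
Thus $f(s)f(s)^*\in J$ a.e., and by truncation the same holds for $f\in\mathcal S$. By polarization, any closed ideal with this property contains every $f*g(e)$. This proves (ii).

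For $f\in\mathcal S_c$, the function $f(\cdot)f(\cdot)^*$ is essentially separably valued. So there are positive contractions $a_n\in J$ with $a_nf\to f$ a.e., and hence in $L^1$. By (2.3) with $r=e$, each $a_nf$ lies in the $L^1$-closure of $\Gamma$, and therefore so does $f$. It follows that every element of $\mathcal S$ agrees a.e. with a measurable section of $\mathfrak C$. Conversely, a continuous section of $\mathfrak C$ is, on compact sets, a uniform limit of sums $\sum\varphi_ik_i$ with $\varphi_i\in C_c(G)$ and $k_i\in\Gamma$. So the measurable sections of $\mathfrak C$ belong to $\mathcal S$.

For uniqueness, consider any continuous Fell bundle. The convolution of two bounded, compactly supported measurable sections is continuous, by $L^2$-approximation with continuous sections supported in a fixed compact set. These convolutions are pointwise dense, as one sees by concentrating the first factor near $e$ and using an approximate unit. So any bundle as in (i) has $\Gamma$ as a pointwise dense space of continuous sections, which determines its fibers and its topology.

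Finally, a measurable morphism commutes with the integrals defining convolution, so it maps $\Gamma$ into $\Gamma'$. Being contractive, it is continuous on $\mathfrak C$ by [8, II.13.16]. $\square$

Passing to a sub-bundle is unavoidable. Over $\mathbb R$, take $B_t=\mathbb C$ for rational $t$ and $B_t=0$ otherwise; then $\mathfrak C=0$. On the other hand, if some sequence in $\mathcal S$ is pointwise dense, then $C_t=B_t$ for almost every $t$. If such a bundle is also saturated, then $J=B_e$ and $\mathfrak C=\mathfrak B$.

Given a measurable twisted action, let $\mathfrak B(\theta,w)$ be the Fell bundle $A\times G^d$ of [7], with operations
$$(a\delta_r)(b\delta_s)=a\theta_r(b)w(r,s)\delta_{rs},\qquad (a\delta_t)^*=w(t^{-1},t)^*\theta_{t^{-1}}(a^*)\delta_{t^{-1}} .$$
We recover the results of [7] without countability assumptions; for this homogeneous case, compare [14].

**2.5. Corollary.** *For arbitrary $G$ and $A$, there is a unique topology making $\mathfrak B(\theta,w)$ a continuous Fell bundle whose measurable sections are the $f(t)\delta_t$ with $f:G\to A$ measurable. Its $L^1$ algebra is $L^1(G,A,\theta,w)$.*

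*Proof.* By Fremlin's theorem [9], a Borel map from a Radon measure space to a metric space is Lusin measurable. So Borel maps from $G$ or $G\times G$ to $A$ are measurable in our sense. The conditions of (2.1) now follow by approximating $f$, $g$ and $t\mapsto\theta_t(a)$ by simple functions. The sections $a\delta_t$ show that $J=A$. $\square$

## 3. The Main Results

Fix a measurable twisted action $(\theta,w)$ and give $\mathfrak B=\mathfrak B(\theta,w)$ the topology of (2.5). The symbols $v\delta_t$, with $v\in UM(A)$, form a group $E$ under the multiplication above. It acts isometrically on both sides of $\mathfrak B$. Let $\pi(v\delta_t)=t$, and give $E$ the weakest topology making the maps $u\mapsto ua\in\mathfrak B$ continuous for all $a\in A=B_e$.

**3.1. Lemma.** *$E$ is a topological group, its actions on $\mathfrak B$ are jointly continuous, and $\pi$ is continuous. If $A$ is $\sigma$-unital, then $\pi$ is open.*

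*Proof.* Continuity of $\pi$ is clear. Let $u_i\to u$ in $E$ and $b_i\to b$ in $\mathfrak B$. If $\|ab-b\|<\varepsilon$, then eventually $\|u_ib_i-u_iab_i\|<\varepsilon$, while $(u_ia)b_i\to uab$. Hence $u_ib_i\to ub$, and multiplication in $E$ is continuous.

Given $a$, choose a continuous section $\sigma$ of $\mathfrak B$ through $u^{-1}a$. Then
$$\|\sigma(\pi(u_i)^{-1})-u_i^{-1}a\|=\|u_i\sigma(\pi(u_i)^{-1})-a\|\to0 .$$
So inversion is continuous. Taking adjoints handles the right action.

Let $h\in A$ be strictly positive. The section $t\mapsto\delta_th$ is measurable, so by Egorov's theorem it is continuous on a compact set $Q$ of positive measure. As $hA$ is dense in $A$, the map $\delta:Q\to E$ is continuous. By the Steinhaus–Weil theorem, $QQ^{-1}$ is a neighborhood of $e$. Thus any net $t_i\to e$ has a subnet of the form $r_is_i^{-1}$, with $r_i$ and $s_i$ converging in $Q$ to a common limit. Its lifts $\delta_{r_i}\delta_{s_i}^{-1}$ tend to $1$, so $\pi$ is open. $\square$

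If $u$ is a continuous section of $\pi$ over an open set $V$, then $(a,t)\mapsto au_t$ is a homeomorphism of $A\times V$ onto $\mathfrak B|_V$. In terms of twisted actions, such sections have the following meaning.

**3.2. Proposition.** *If $(\theta,w)$ is exterior equivalent to a measurable twisted action which is continuous (respectively, continuous near $e$), then $\pi$ has a continuous section over $G$ (respectively, over a neighborhood of $e$). The converse holds when $G$ is second-countable and $A$ is separable. It also holds for arbitrary $G$ and $\sigma$-unital $A$, if Haar measurability replaces Borel measurability for the equivalence and the new action.*

*Proof.* An exterior equivalence induces the measurable isomorphism $a\delta'_t\mapsto av_t\delta_t$, which is continuous by (2.4.iii). So for the first assertion, assume that $(\theta,w)$ itself is continuous on $V$ and $V\times V$.

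For $\varphi,\psi\in C_c(V)$, the convolution of $\varphi(s)a\delta_s$ and $\psi(s)b\delta_s$ is a continuous section $x(t)\delta_t$, where
$$x(t)=\int\varphi(s)\psi(s^{-1}t)\,a\theta_s(b)w(s,s^{-1}t)\,ds$$
is norm continuous. Given $t_0\in V$, take $\psi(t_0)=1$, take $b$ from an approximate unit, and take $\varphi\ge0$ of integral one concentrated near $e$. This makes $\|x(t)-a\|$ arbitrarily small near $t_0$. Hence $t\mapsto a\delta_t$ is continuous on $V$. By (3.1), so is $\delta:V\to E$.

Conversely, let $u_t=v_t\delta_t$ be continuous on an open set $V\ni e$. Multiplying by a constant, assume $u_e=1$, and put $v_t=1$ off $V$. The action
$$\theta'_t=\mathrm{Ad}\,u_t,\qquad w'(r,s)=u_ru_su_{rs}^{-1}$$
has the required continuity. The section $au_t$ is measurable, so $t\mapsto av_t$ is measurable. So is $v_ta=\lim_ne_nv_ta$, where $(e_n)$ is an approximate unit.

In the separable, second-countable case, we may take the factors of a convolution to be Borel. By Fubini's theorem, each element of $\Gamma$ then has the form $x(t)\delta_t$ with $x$ Borel. The same follows for all continuous sections, so $v$ is strictly Borel. $\square$

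For the rest of this section $A$ is $\sigma$-unital. Fix a strictly positive contraction $h$, and an approximate unit of positive contractions with $e_{n+1}e_n=e_n$.

Let $\rho:X\to G$ be continuous, with $X$ compact. A *lift* of $\rho$ is any function $u:X\to E$ with $\pi u=\rho$; no regularity is assumed. We measure its discontinuity at $a\in A$ by
$$d(u,a)=\inf_x\ \sup_{\tau\in X}\|u(\tau)a-x(\tau)\|,$$
where $x$ runs over the continuous maps $X\to\mathfrak B$ with $x(\tau)\in B_{\rho(\tau)}$. Norms of functions on $X$ will be supremum norms. Since $UM(A)$ is strictly complete, we have:

$(*)$ *If $u_j$ are lifts of $\rho$ such that $u_jh$ and $u_j^{-1}h$ are uniformly Cauchy and $d(u_j,h)\to0$, then $u_j$ converges pointwise to a continuous lift.*

**3.3. Lemma.** *If $X$ is compact and totally disconnected, then $\rho$ has a continuous lift.*

*Proof.* Call a pair $(x,y)$ of continuous maps $X\to\mathfrak B$ *$\varepsilon$-admissible* if for each $\tau$ there is $u\in\pi^{-1}(\rho(\tau))$ with
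$$\|uh-x(\tau)\|<\varepsilon,\qquad \|u^{-1}h-y(\tau)\|<\varepsilon .$$
The zero pair is $2$-admissible.

Given an $\varepsilon$-admissible pair and a point $\tau_0$, take such a $u$. Choose continuous sections $\sigma,\sigma'$ of $\mathfrak B$ through $uh$ and $u^{-1}h$. Since $\pi$ is open, on some clopen neighborhood of $\tau_0$ the pair $\big(\sigma(\rho(\tau)),\sigma'(\rho(\tau)^{-1})\big)$ is $\varepsilon/2$-admissible and within $\varepsilon$ of $(x,y)$. Patching over a finite clopen partition gives such a pair on all of $X$. Iterate and apply $(*)$. $\square$

The main task is to lift paths. Approximate lifts are easy to find.

**3.4. Lemma.** *Given a path $\rho:[0,1]\to G$, $a\in A$ and $\varepsilon>0$, there is a lift $u$ with $d(u,a)\le2\varepsilon$.*

*Proof.* Let $\sigma$ be a continuous section of $\mathfrak B$ with $\sigma(e)=a$. The set
$$O=\{u\in E:\|ua-\sigma(\pi(u))\|<\varepsilon\}$$
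is a neighborhood of $1$. Choose a partition $(\tau_i)$ of $[0,1]$ with $\rho(\tau_i)^{-1}\rho(\tau)\in\pi(O)$ for $\tau\in[\tau_i,\tau_{i+1}]$. Starting from any $u(0)$ over $\rho(0)$, choose successively $u(\tau)\in u(\tau_i)O$ over $\rho(\tau)$, for $\tau\in(\tau_i,\tau_{i+1}]$.

On $[\tau_i,\tau_{i+1}]$, the function $ua$ is within $\varepsilon$ of the continuous function
$$x_i(\tau)=u(\tau_i)\,\sigma(\rho(\tau_i)^{-1}\rho(\tau)).$$
Also $\|x_{i-1}(\tau_i)-x_i(\tau_i)\|<\varepsilon$, so $ua$ is within $2\varepsilon$ of $x_i$ on a neighborhood of $\tau_i$. A partition of unity completes the proof. $\square$

To make these lifts converge, we must compare them with a bound independent of the number of subdivision points. The exact equality in the next lemma makes this possible.

**3.5. Lemma.** *Let $c,c',c''\in A$ be positive contractions with $c'c=c$ and $c''c'=c'$. If $u\in UM(A)$ and $\|(u-1)c''\|\le\eta\le1$, then there is a norm continuous path $y:[0,1]\to UM(A)$ with*
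$$y(0)=1,\qquad y(1)c=uc,\qquad \|y-1\|\le18\eta .$$

*Proof.* Put $S=(u-1)c''$, $R=2+S$ and $p=R^*S$. Then $\|R^{-1}\|\le1$ and $\|p\|\le3\eta$. Since $Sc'=(u-1)c'$ and $u$ is unitary,
$$c'(p+p^*)c'=2c'(S+S^*+S^*S)c'=0 .$$
Therefore $m=pc'-c'p^*+c'p^*c'$ is skew-adjoint, and $mc=pc$.

The skew-adjoint element $k=(R^*)^{-1}mR^{-1}$ has norm at most $9\eta$ and satisfies $kRc=Sc$. This says $k(c+uc)=uc-c$, that is, $(1+k)c=(1-k)uc$. Take
$$y(\tau)=(1-\tau k)^{-1}(1+\tau k)=1+2\tau(1-\tau k)^{-1}k. \qquad\square$$

**3.6. Lemma.** *Let $W:[0,1]\to UM(A)$ be any function with $d(W,e_{n+2})<\varepsilon\le1/3$. Then there is a norm continuous $z:[0,1]\to UM(A)$ with $\|(W-z)e_n\|\le57\varepsilon$.*

*Proof.* Choose a partition with $\|(W(\tau)-W_i)e_{n+2}\|\le3\varepsilon$ on $[\tau_i,\tau_{i+1}]$, where $W_i=W(\tau_i)$. Apply (3.5) to $W_i^*W_{i+1}$ and $e_n,e_{n+1},e_{n+2}$, and conjugate by $W_i$. We obtain norm continuous unitary paths $y_i$ on $[\tau_i,\tau_{i+1}]$ with
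$$y_i(\tau_i)=1,\qquad y_i(\tau_{i+1})W_ie_n=W_{i+1}e_n,\qquad\|y_i-1\|\le54\varepsilon .$$
Put $z(0)=W_0$ and $z(\tau)=y_i(\tau)z(\tau_i)$ on $[\tau_i,\tau_{i+1}]$. By induction $z(\tau_i)e_n=W_ie_n$ for every $i$, and the estimate follows. $\square$

We now run an approximate intertwining, in the manner of Elliott [6], between lifts of a path and lifts of its pointwise inverse.

**3.7. Proposition.** *Every continuous map $\rho$ from $[0,1]$ or $\mathbb R$ to $G$ has a continuous lift.*

*Proof.* Lifts on consecutive intervals can be joined after multiplication by constants in $UM(A)$, so we consider $[0,1]$.

Let $\varepsilon_j=2^{-j-2}$. We construct integers $n_0<n_1<\cdots$ and lifts $u_j$, of $\rho$ for even $j$ and of $\rho(\cdot)^{-1}$ for odd $j$. Writing $c_j=e_{n_j}$, they will satisfy

(a) $d(u_j,e_{n_j+2})<\varepsilon_j$,

(b) $\|(1-c_{j+1})u_jc_j\|\le2\varepsilon_j$,

(c) $\|(u_{j+1}u_j-1)c_j\|\le57\varepsilon_j$.

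Take $n_0=1$ and get $u_0$ from (3.4). Given $n_j$ and $u_j$, choose a continuous $x$ with
$$\kappa:=\|u_je_{n_j+2}-x\|<\varepsilon_j .$$
By Dini's theorem, $\|(1-e_n)x\|\to0$. Choose $n_{j+1}>n_j$ with $\|(1-c_{j+1})x\|<\varepsilon_j$. This gives (b).

Next choose $0<\eta<\varepsilon_{j+1}$ with $\kappa+\eta+\eta\|x\|<\varepsilon_j$, and $m>n_{j+1}+2$ with $\|(1-e_m)x\|<\eta$. By (3.4), there are a lift $T$ of $\pi(u_j(\cdot))^{-1}$ and a continuous $y$ with $\|Te_m-y\|<\eta$. The function $W=Tu_j$ takes values in $UM(A)$, and
$$\|We_{n_j+2}-yx\|\le\kappa+\eta+\eta\|x\|<\varepsilon_j .$$
Let $z$ be given by (3.6), and put $u_{j+1}=z^{-1}T$. Then (c) holds. So does (a), because $z^{-1}ye_{n_{j+1}+2}$ is continuous and within $\eta$ of $u_{j+1}e_{n_{j+1}+2}$. This completes the construction.

From
$$(u_{j+2}-u_j)c_j=u_{j+2}(1-u_{j+1}u_j)c_j+(u_{j+2}u_{j+1}-1)u_jc_j$$
we obtain, by (b) and (c),
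$$\|(u_{j+2}-u_j)c_j\|\le57\varepsilon_j+57\varepsilon_{j+1}+4\varepsilon_j .$$
Hence $u_{2j}a$ and $u_{2j+1}a$ are uniformly Cauchy for $a=e_n$, and so for every $a\in A$. By (c), $\|(u_{2j}^{-1}-u_{2j-1})a\|\to0$, so $u_{2j}^{-1}a$ is uniformly Cauchy too. By (a), $d(u_{2j},h)\to0$. Now apply $(*)$. $\square$

We shall use the following facts about a locally compact group $G$.

(S1) Every neighborhood of $e$ contains a compact subgroup $N$ for which there are a connected Lie group $L$ and an open continuous homomorphism $N\times L\to G$, with discrete kernel, restricting to the inclusion on $N$ [11, Theorem C]. The group $G$ is finite dimensional if and only if $N$ can be chosen totally disconnected [15, 4.9].

(S2) Every compact subgroup of $G_0$ lies in a maximal compact subgroup. Any maximal compact subgroup $K$ of $G_0$ is connected, and there are one-parameter subgroups $\gamma_i$ such that $(\tau,k)\mapsto\gamma_1(\tau_1)\cdots\gamma_d(\tau_d)k$ is a homeomorphism $\mathbb R^d\times K\to G_0$ [15, 4.13].

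(S3) If the quotient of a compact group by a closed subgroup is totally disconnected, the quotient map has a continuous section [12, Theorem 10.35].

**3.8. Theorem.** *Let $(\theta,w)$ be a measurable twisted action of a locally compact group $G$ on a $\sigma$-unital $C^*$-algebra, and let $K$ be a maximal compact subgroup of $G_0$.*

(i) *If $G$ is finite dimensional, then $\pi$ has continuous local sections. Hence $\mathfrak B(\theta,w)$ is locally trivial, and $(\theta,w)$ is exterior equivalent to a twisted action which is continuous near $e$.*

(ii) *$(\theta,w)$ is exterior equivalent to a continuous twisted action if and only if $\pi$ has a continuous section over $K$. This is always so if $G$ has no nontrivial compact connected subgroup.*

*The equivalences are Haar measurable in general, and Borel when $G$ is second-countable and $A$ is separable.*

*Proof.* (i) Take $N$ totally disconnected in (S1), and use canonical coordinates of the second kind in $L$. This gives one-parameter subgroups $\gamma_i$ of $G$ such that
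$$(n,\tau)\mapsto n\gamma_1(\tau_1)\cdots\gamma_d(\tau_d)$$
maps a neighborhood of $(e,0)$ in $N\times\mathbb R^d$ homeomorphically onto a neighborhood of $e$. Lift $N$ by (3.3) and each $\gamma_i$ by (3.7). The product of these lifts is a continuous section near $e$, and its translates give sections near every point. Apply (3.2).

(ii) Necessity follows from (3.2). For sufficiency, take any $N$ as in (S1), so that $G_0N$ is an open subgroup. By (S3), applied to $N\to N/(N\cap G_0)$, there is a compact totally disconnected set $Z\subseteq N$ such that multiplication $G_0\times Z\to G_0N$ is bijective. This map is continuous and proper, hence a homeomorphism. By (S2), so is
$$\mathbb R^d\times K\times Z\to G_0N,\qquad(\tau,k,z)\mapsto\gamma_1(\tau_1)\cdots\gamma_d(\tau_d)\,k\,z .$$
Each factor has a continuous lift, by (3.7), the hypothesis and (3.3). Their product is a continuous section over $G_0N$. Translate it to the other cosets and apply (3.2). $\square$

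## 4. Necessity of the Hypotheses

**4.1. Lemma.** *Let $G$ be second-countable. Let $K$ be a nontrivial closed connected normal subgroup of a maximal compact subgroup $K'$ of $G_0$. Then there is a measurable twisted action of $G$ on a separable $C^*$-algebra for which $\pi$ has no continuous section over $K$.*

*Proof.* We first construct a continuous map $g:G\to U(n)$, with $g(e)=1$, which is homotopic to each of its left translates and is not null-homotopic on $K$.

By the Gleason–Yamabe theorem [15, 4.6], there are an open subgroup $H$ and a quotient map $q:H\to L$ onto a Lie group, with compact kernel not containing $K$. Shrinking $H$, we may assume $L$ connected. Then $q(G_0)=L$, and $M=q(K')$ is a maximal compact subgroup of $L$. By (S2) there is a retraction $r:L\to M$. Let $\nu:M\to U(n)$ be an irreducible representation which is nontrivial on $q(K)$.

Choose representatives $x_i$, including $e$, for the left cosets of $H$, and put
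$$g(x_iy)=\nu(r(q(y))),\qquad y\in H .$$
On each coset, a left translate of $g$ has the form $x_iy\mapsto\nu(r(l\,q(y)))$ for some $l\in L$. Since $L$ is path connected, the translate is homotopic to $g$.

The restriction $\sigma=g|_K$ is a nontrivial representation. Suppose first that $\sigma(K)$ is abelian. It is then a normal torus in the connected group $\nu(M)$, hence central, hence scalar. So $\det\sigma$ is a nontrivial character of the compact connected group $K$, and is not null-homotopic.

Suppose next that $\sigma(K)$ is nonabelian. The group $K$ is a quotient of the product of a compact abelian group and a family of simply connected compact simple Lie groups [12, Theorem 9.24]. So some homomorphism $SU(2)\to K$ has nontrivial composition with $\sigma$. A nontrivial representation of $SU(2)$ pulls the closed form $\mathrm{tr}\big((u^{-1}du)^3\big)$ back to a nonzero multiple of the volume form. Again $\sigma$ is not null-homotopic.

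Now let $D=C_0(G\times[0,1],M_n)$, let $\lambda$ denote left translation in the first variable, and put
$$A=\{a\in D: a(x,1)=g(x)a(x,0)g(x)^*\text{ for all }x\}.$$
Give $P=C(G\times[0,1],U(n))$ the compact-open topology, and consider the closed subgroup
$$F=\{(U,t)\in P\rtimes_\lambda G: U(x,1)\,g(t^{-1}x)=g(x)\,U(x,0)\text{ for all }x\}.$$
The homomorphism $F\to G$ has kernel $UM(A)$. It is onto because $g$ is homotopic to its translates. Both groups are Polish, so there is a Borel section $t\mapsto(U_t,t)$ with $U_e=1$ [13, 12.17]. Then
$$\theta_t(a)=U_t\lambda_t(a)U_t^*,\qquad w(r,s)=U_r\lambda_r(U_s)U_{rs}^*$$
is a measurable twisted action on $A$. The map $a\delta_t\mapsto(aU_t,t)$ is a measurable morphism into the semi-direct product bundle $D\times G$. By (2.4.iii) it is continuous.

Suppose $v_t\delta_t$ is a continuous section over $K$, and put $W_t=v_tU_t$. Then $(W_t,t)\in F$. Taking $a\in C_0(G)1\subseteq A$ shows that $W_t(x,y)$ is jointly continuous in $(t,x,y)$. The equation defining $F$, at $x=t$, reads
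$$g(t)=W_t(t,1)W_t(t,0)^* .$$
Thus $(t,y)\mapsto W_t(t,y)W_t(t,0)^*$ is a homotopy from $1$ to $g|_K$, a contradiction. $\square$

**4.2. Theorem.** *Let $G$ be a second-countable locally compact group.*

(i) *Every measurable twisted action of $G$ on a separable $C^*$-algebra is exterior equivalent to a continuous one if and only if $G$ has no nontrivial compact connected subgroup.*

(ii) *Every such action is exterior equivalent to one which is continuous near $e$ if and only if $G$ is finite dimensional.*

*Proof.* Sufficiency is (3.8). Necessity in (i) follows from (3.2) and (4.1), with $K=K'$.

Suppose $G$ is infinite dimensional. Apply (S1) to a decreasing base of neighborhoods of $e$, and let $K_j$ be the identity components of the resulting groups $N_j$. Each $K_j$ is nontrivial, compact and normal in $G_0$, so it lies in $K'$. Let $A_j$ carry the twisted action given by (4.1) for $K_j$, and form the direct sum action on $\bigoplus_jA_j$.

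Every neighborhood of $e$ contains some $K_j$. The projection onto the $j$-th bundle is continuous by (2.4.iii). A continuous section near $e$ would therefore give a continuous section over $K_j$ for the $j$-th action, which is impossible. Now use (3.2). $\square$

It remains to examine the hypothesis on the algebra.

**4.3. Theorem.** *The group $G=(\mathbb Z/2)^{\mathbb N}$ has a measurable twisted action on a commutative $C^*$-algebra which is not exterior equivalent to one continuous near $e$. Thus both parts of (3.8) fail without $\sigma$-unitality.*

*Proof.* Let $\Lambda$ be the group of Borel functions $m:G\to\mathbb Z$ with $m(e)=0$. Let $M$ consist of those $m\in\Lambda$ for which $(-1)^m$ is a continuous character. For $m\in M$,
$$c_m(r,s)=\tfrac12\big(m(r)+m(s)-m(rs)\big)$$
is an integer valued Borel cocycle, depending additively on $m$.

Let $I$ be a discrete set of the cardinality of $M$, and let $I^+$ be its one-point compactification. Let $\Pi$ be the cone over $I^+$, with the point $\infty$ of its base removed. Then $\Pi$ is locally compact and path connected, and contains $I$ as a closed discrete subset.

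Take a copy $X_m$ of $\Pi\times\mathbb T$ for each $m\in M$, and a torus $T_{m,m'}=\mathbb T^2$ for each pair $m,m'\in M$. Glue the circles $(z,1)$, $(1,z)$ and $(z,z)$ of $T_{m,m'}$ to circles $\{i\}\times\mathbb T$ in $X_m$, $X_{m'}$ and $X_{m+m'}$ respectively, using each $i\in I$ at most once. The gluing is along a locally finite family of compact sets. So the resulting space $X$ is locally compact and Hausdorff, and each compact subset meets only finitely many pieces.

Let $A=C_0(X)$, let $\theta$ be trivial, and set
$$w(r,s)=z^{c_m(r,s)}\ \text{ on }X_m,\qquad w(r,s)=z_1^{c_m(r,s)}z_2^{c_{m'}(r,s)}\ \text{ on }T_{m,m'} .$$
These formulas agree on the glued circles. For $a\in C_c(X)$, the function $aw(r,s)$ depends on finitely many of the integers $c_m(r,s)$. So $(\theta,w)$ is measurable.

Suppose $v_t\delta_t$ is continuous on a compact open subgroup $U$. Let $\deg_m(v_t)$ be the winding number of $v_t$ on a circle $\{p\}\times\mathbb T\subseteq X_m$. It is independent of $p$ because $\Pi$ is path connected, and additive in $m$ because of the tori.

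Parametrize such a circle by $\gamma(\tau)=(p,e^{2\pi i\tau})$. The map
$$a\delta_t\mapsto\big(\tau\mapsto a(\gamma(\tau))e^{\pi i\tau m(t)},\ t\big)$$
is a measurable morphism into the trivial bundle $C[0,1]\times G$, hence is continuous. So the total change of argument of $\tau\mapsto v_t(\gamma(\tau))e^{\pi i\tau m(t)}$ is continuous in $t\in U$. In other words,
$$\phi(m)(t)=2\deg_m(v_t)+m(t)$$
defines a homomorphism from $M$ to the free abelian group $C(U,\mathbb Z)$. The functions $(-1)^{\phi(m)}=(-1)^m|_U$ include infinitely many characters of $U$. Thus $\phi(M)$ is not finitely generated.

Now consider $\psi(f)=\phi(2f)$ for $f\in\Lambda$. Every homomorphism from $\mathbb Z^{\mathbb N}$ to a free abelian group depends on only finitely many coordinates [10, §94]. If $f_n\in\Lambda$ vanish off pairwise disjoint Borel sets, apply this to $(k_n)\mapsto\psi(\sum k_nf_n)$. It shows that almost all $\psi(f_n)$ vanish, and that $\psi(\sum f_n)=\sum\psi(f_n)$.

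Call a Borel set *negligible* if $\psi$ kills every function vanishing off it. By the above, countable unions of negligible sets are negligible, and there is no infinite disjoint family of non-negligible sets. So only finitely many points lack a negligible open neighborhood, and their complement is negligible by second-countability. Hence $\psi(\Lambda)$ is finitely generated. It contains $2\phi(M)$, which is isomorphic to $\phi(M)$, a contradiction.

So $\pi$ has no continuous section near $e$, and (3.2) completes the proof. $\square$
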